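\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}\newcommand{\card}{\operatorname{card}}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Counting intersections with lines]{Counting intersections with lines: Steinhaus's uniqueness problem and $n$-point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rectifiable set of finite measure is determined, up to a null set, by the number of points in which it meets almost every plane of complementary dimension. The question goes back to Steinhaus, and Fast and Richardson answered it for planar curves. Our theorem needs no topological hypothesis and holds in all dimensions and codimensions. In the plane it has a local version and a stable version. It remains true for integer multiplicities and fails for real ones.

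The local version describes all measurable sets of $\sigma$-finite length that meet almost every line in exactly $n$ points. In particular, no analytic $n$-point set has $\sigma$-finite length, which extends a theorem of Mauldin. We do not decide whether Borel $n$-point sets exist.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

For $E\subset\R^2$ and a line $\ell$, put
$$N_E(\ell)=\card(E\cap\ell).$$
This is the \textbf{Crofton function} of $E$. If $E$ is rectifiable, its integral against the invariant measure on lines is $2\HH^1(E)$. Throughout, $m$-rectifiable means $\HH^m$-measurable and covered, up to a null set, by countably many Lipschitz images of $\R^m$.

Steinhaus \cite{St} proposed $\int|N_E-N_{E'}|$ as a distance between curves, for which length is continuous. This raises the question whether it is a distance at all, that is, whether $N_E$ determines $E$. Fast \cite{Fa} and Richardson \cite{Ri} showed that it does for planar rectifiable curves. As far as we know, the existing results all concern curves or sets subject to some topological condition. The natural class for the question is that of all rectifiable sets of finite length: by the Besicovitch projection theorem \cite[Theorem 18.1]{Ma}, the rectifiable part of a set of finite length is all that $N_E$ can see. A set in this class may be dense and totally disconnected, and it need not have curvature in any sense.

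A related question is when $N_E$ can be constant. An \textbf{$n$-point set} meets every line in exactly $n$ points. Mazurkiewicz \cite{Mz} constructed a two-point set using the axiom of choice, and it is an old problem whether an $n$-point set can be Borel. Bouhjar, Dijkstra and Mauldin \cite{BDM} proved that it cannot be $\sigma$-compact. Mauldin \cite{Mau} proved that a two-point set is not a union of countably many rectifiable sets and a set of length zero, and gave extensions to $n$-point sets. These results assume the count on every line. We will need it only on almost every line.

Here is the difficulty. The function $N_E$ is a Radon transform of $\HH^1|_E$, weighted by the sine of the angle between the line and the tangent to $E$. A Radon transform detects a curve through its tangent lines (see \cite{Qu}), and these are exactly the lines for which the weight vanishes. In fact the transform is not injective once real multiplicities are allowed; see Section \ref{disc}. So a proof has to use the fact that $N_E$ takes integer values.

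We cut the plane along two parallel lines and count only the intersections between the cuts. In the space of lines, the Fourier transforms of the counts inside and outside the strip are concentrated in complementary quadrants. When their sum is constant, each is no larger than what leaks across the axes. We estimate this leak and obtain an $L^2$ bound for the mixed differences of the inner count. Since $|k|\le k^2$ for an integer $k$, the $L^2$ bound turns into a much stronger $L^1$ bound, which leaves room only for straight lines.

Three of these ingredients have been used elsewhere. The link between the depth of a point and the direction of its spectrum is the frequency--distance relation of tomography \cite{ELL}. The use of integrality is the one by which an integer-valued $H^{1/2}$ function is shown to be constant \cite{Br}. The passage from an additive function of segments to a measure on lines is familiar from Hilbert's fourth problem \cite{Am}.

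Our main result is the following.

\begin{theorem}\label{uniq}
Let $1\le m<d$, and let $E,E'\subset\R^d$ be $m$-rectifiable sets of finite $\HH^m$ measure. If $\card(E\cap P)=\card(E'\cap P)$ for almost every affine $(d-m)$-plane $P$, then $\HH^m(E\triangle E')=0$. The same holds for rectifiable sets with summable integer multiplicities.
\end{theorem}

For constant counts the answer is this.

\begin{theorem}\label{npoint}
Let $n$ be a positive integer, and let $X\subset\R^2$ be an $\HH^1$-measurable set of $\sigma$-finite length that meets almost every line in exactly $n$ points. Then, up to a set of length zero, $X$ is the union of $n$ lines and a purely unrectifiable set. In particular, no analytic $n$-point set has $\sigma$-finite length.
\end{theorem}

Finally, convergence in Steinhaus's distance implies convergence as varifolds. We write $\tau(z)$ for a unit approximate tangent vector at $z$.

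\begin{theorem}\label{stab}
Let $E,E_1,E_2,\dots$ be rectifiable subsets of the unit disc of finite length, with $\int|N_{E_k}-N_E|\to0$. Then
$$\int_{E_k}G(z,\tau(z))\,d\HH^1(z)\to\int_EG(z,\tau(z))\,d\HH^1(z)$$
for every continuous function $G$ on $\R^2\times S^1$ that is even in the second variable.
\end{theorem}

\section{{\bf Definitions and the local result. Sketch of the proof for bounded sets}}\label{defs}

A \textbf{weight} is a Borel function $w:\R^2\to\Z$ for which $E_w=\{w\ne0\}$ is $1$-rectifiable. Its mass is $\int|w|\,d\HH^1$. We put
$$N_w(\ell)=\sum_{z\in\ell}w(z)$$
whenever $N_{|w|}(\ell)<\infty$. Almost every line misses a given set of length zero, so we may change $w$ on such a set. In particular, the indicator of a rectifiable set can be treated as a weight. For almost every $z\in E_w$, let $T_z=z+\R\tau(z)$ be the approximate tangent line.

Theorems \ref{uniq} and \ref{npoint} both follow from the next statement.

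\begin{theorem}\label{local}
Let $\Omega$ be an open set of lines and let $w$ be a weight with $N_{|w|}\in L^1_{loc}(\Omega)$. Suppose that $N_w$ equals a constant $n$ almost everywhere on $\Omega$. Then there is a countable family $Z\subset\Omega$ such that
\begin{enumerate}
\item $T_z\in Z$ for almost every $z\in E_w$ with $T_z\in\Omega$;
\item on each line of $Z$, $w$ is almost everywhere equal to a non-zero constant.
\end{enumerate}
\end{theorem}

The rest of this section sketches the simplest case. It is meant only as a guide, and the proofs do not depend on it.

Suppose that $w$ has bounded support and finite mass, and that $N_w=0$. Let $F(s,t)$ be the sum of $w$ over the ray $\{(s+ty,y):y>0\}$, and multiply it by a cutoff in $t$. A piece of $E_w$ at height $y$ contributes at most a multiple of
$$(1+|\eta-y\xi|)^{-2}$$
to the Fourier transform at $(\xi,\eta)$. When $\xi\eta\le0$ and $y>0$, this is $(1+|\eta|+|y||\xi|)^{-2}$. When $\xi\eta\ge0$, we use instead that $-F$ is the sum over the opposite ray, where $y<0$, and we get the same bound.

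If the axis $y=0$ is in a typical position, it follows that $F(s,\cdot)$ is locally in $H^{3/4}$ for almost every $s$. It is then continuous and integer-valued, hence constant. Thus the count along a ray does not change as the ray turns about its endpoint. Half a turn reverses the sign of the count, so the count is zero, and so is $w$.

Section \ref{stability} makes this argument quantitative. For Theorem \ref{local} it is not enough, because the set may reach infinity and may contain whole lines. There we use two cuts instead of one.

\section{{\bf The Fourier-analytic part}}\label{fourier}

\subsection{The setup}
In this section and the next, $w$ and $\Omega$ are as in Theorem \ref{local}. We may assume that $\Omega$ contains no horizontal line. Indeed, the general case follows by applying this one to the non-horizontal lines of $\Omega$ and, after a rotation, to the non-vertical ones.

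For a non-horizontal line $\ell$, let $s_y(\ell)$ be the abscissa of its point at height $y$, and let $t=dx/dy$ be its slope. Thus $s_{y'}=s_y+(y'-y)t$. The measure $d\ell=ds_y\,dt$ does not depend on $y$, and it has a smooth positive density with respect to the invariant measure. Write $\ell(z,t)$ for the line through $z$ with slope $t$, write $y(z)$ for the height of $z$, and put
$$a_z(t)=|\tau_1(z)-t\tau_2(z)|.$$
The area formula for the maps $(x,y)\mapsto x-ty$ gives, for Borel $G\ge0$,
\begin{equation}\label{area}
\int\sum_{z\in\ell\cap E_w}G(z,\ell)\,d\ell=\int_{E_w}\int_\R G(z,\ell(z,t))\,a_z(t)\,dt\,d\HH^1(z).
\end{equation}

For a compact set $K\subset\Omega$, define a finite measure on $\R$ by
$$\nu_K(I)=\int_K\ \sum_{z\in\ell,\ y(z)\in I}|w(z)|\,d\ell.$$
Call a height $y$ \textbf{good} if
$$\sup_{r>0}\frac{\nu_K([y-r,y+r])}{r}<\infty$$
for every compact $K\subset\Omega$. Countably many $K$ suffice, so almost every height is good by the Hardy--Littlewood theorem. Almost no line of $\Omega$ meets $E_w$ at a given good height.

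For good heights $y_0<y_1$, put
$$F_{y_0,y_1}(\ell)=\sum_{z\in\ell,\ y_0<y(z)<y_1}w(z),\qquad F_{y_1,y_0}=-F_{y_0,y_1}.$$
These functions are locally integrable on $\Omega$, and
\begin{equation}\label{add}
F_{y_0,y_2}=F_{y_0,y_1}+F_{y_1,y_2}\quad\text{a.e. on }\Omega.
\end{equation}

This section is devoted to the following proposition.

\begin{prop}\label{atoms}
Let $y_0\ne y_1$ be good. In the coordinates $(s_{y_0},s_{y_1})$, the mixed derivative $\partial_0\partial_1F_{y_0,y_1}$ is a locally finite sum of point masses in $\Omega$ with integer coefficients.
\end{prop}

\subsection{Initial reductions}
After an affine change of the variable $y$, we may assume that $y_0=0$ and $y_1=1$. We identify a line with the point $s=(s_0,s_1)$, so that $t=s_1-s_0$ and $d\ell=ds_0\,ds_1$. Write $F=F_{0,1}$.

Let $D$ be a closed disc with $2D\subset\Omega$. Let $\varphi$ be a smooth function supported in $D$ and equal to $1$ on $\frac12D$. Until the end of the section, constants may depend on $w$, $D$ and $\varphi$.

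\begin{prop}\label{decay}
For all $\xi=(\xi_0,\xi_1)\in\R^2$,
$$|\widehat{\varphi F}(\xi)|\le\frac{C}{(1+|\xi_0|)(1+|\xi_1|)}.$$
\end{prop}

Let us first deduce Proposition \ref{atoms} from this bound.

\begin{proof}[Proof of Proposition \ref{atoms}]
For $h>0$ put
$$\Delta_hf(s)=f(s_0+h,s_1+h)-f(s_0+h,s_1)-f(s_0,s_1+h)+f(s_0,s_1).$$
By Plancherel's theorem and Proposition \ref{decay},
$$\|\Delta_h(\varphi F)\|_2^2\le C\bigg(\int_\R\frac{\min(4,h^2u^2)}{(1+|u|)^2}\,du\bigg)^2\le Ch^2.$$
Let $U$ be the interior of $\frac14D$. For small $h$ we have $\Delta_h(\varphi F)=\Delta_hF$ on $U$, and this function takes integer values. Hence
\begin{equation}\label{integer}
\int_U|\Delta_hF|\le\int_U|\Delta_hF|^2\le Ch^2.
\end{equation}
The functions $h^{-2}\Delta_hF$ tend to $\partial_0\partial_1F$ as distributions. By \eqref{integer}, the limit is a finite signed measure $\mu$ on $U$. Moreover,
\begin{equation}\label{square}
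\mu(s+[0,h]^2)=\Delta_hF(s)\in\Z
\end{equation}
for almost every $s$ for which the square lies in $U$.

Suppose that $|\mu|(\{s^*\})<1$. Then $s^*$ has a neighbourhood $U'$ with $|\mu|(U')<1$. By \eqref{square}, $\Delta_hF(s)=0$ for almost every $s$ whose square lies in $U'$. Letting $h\to0$, we get $\mu=0$ on $U'$.

So $\mu$ is supported on the finitely many points with $|\mu|(\{s^*\})\ge1$. Its masses there are integers, again by \eqref{square}. The sets $U$ cover $\Omega$, and the proposition follows.
\end{proof}

\subsection{The proof of Proposition \ref{decay}}
For $z=(x,y)\in E_w$ put
$$J_z(\xi)=\int_\R\varphi(\ell(z,t))\,e^{-i\xi\cdot\ell(z,t)}a_z(t)\,dt,\qquad b(z)=\int_{\{t:\ \ell(z,t)\in2D\}}a_z(t)\,dt.$$
By \eqref{area}, the image of $|w|b\,\HH^1$ under $z\mapsto y$ is the measure $\nu:=\nu_{2D}$.

As $t$ varies, the point $\ell(z,t)=(x-ty,\,x+t(1-y))$ moves along a straight line $\Lambda_z$ of the $s$-plane. Its speed and direction are
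$$\lambda(y)=\sqrt{y^2+(1-y)^2},\qquad e_y=(-y,1-y)/\lambda(y).$$
We claim that, uniformly in $z$,
\begin{equation}\label{Jz}
|J_z(\xi)|\le C\,b(z)\,(1+|\xi\cdot e_y|)^{-2}.
\end{equation}

We may assume that $\Lambda_z$ meets $D$. Let $r$ be the radius of $D$, and let $\rho$ be arc length on $\Lambda_z$, measured from the point nearest to the centre of $D$. Then $a_z(t)\,dt=|\alpha+\beta\rho|\,d\rho$ for some real $\alpha,\beta$. The segment $|\rho|\le r$ contains $\Lambda_z\cap D$ and lies in $2D$. Therefore
$$|\alpha|+|\beta|\le C\int_{-r}^r|\alpha+\beta\rho|\,d\rho\le C\,b(z).$$
So the function $\varphi\cdot|\alpha+\beta\rho|$ on $\Lambda_z$ has $L^1$ norm at most $Cb(z)$, and its second derivative is a measure of total variation at most $Cb(z)$. Two integrations by parts give \eqref{Jz}.

Since $N_w=n$ on $\Omega$ and $\nu(\{0,1\})=0$, formula \eqref{area} gives two expressions for the Fourier transform:
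\begin{align}
\widehat{\varphi F}(\xi)&=\int_{\{0<y<1\}}w(z)J_z(\xi)\,d\HH^1(z),\label{in}\\
\widehat{\varphi F}(\xi)&=n\widehat\varphi(\xi)-\int_{\{y\notin[0,1]\}}w(z)J_z(\xi)\,d\HH^1(z).\label{out}
\end{align}
We use \eqref{in} when $\xi_0\xi_1\le0$, and \eqref{out} when $\xi_0\xi_1>0$. In both cases the numbers $-y\xi_0$ and $(1-y)\xi_1$ never have opposite signs on the domain of integration. So there
$$|\xi\cdot e_y|=p|\xi_0|+q|\xi_1|,\qquad p=\frac{|y|}{\lambda(y)},\quad q=\frac{|1-y|}{\lambda(y)}.$$
Together with \eqref{Jz}, this gives for every $\xi$
\begin{equation}\label{leak}
|\widehat{\varphi F}(\xi)|\le|n\widehat\varphi(\xi)|+C\int_\R\frac{d\nu(y)}{(1+p|\xi_0|+q|\xi_1|)^2}.
\end{equation}

The first term decays rapidly. For the second, note that $\lambda(y)\le1+2|y|$, so $p\le u\le\frac14$ implies $|y|\le2u$. The height $0$ is good and $\nu$ is finite, hence $\nu\{p\le u\}\le Cu$ for all $u>0$. In the same way $\nu\{q\le u\}\le Cu$, because the height $1$ is good.

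On the set $\{q\ge\frac12\}$ the integrand in \eqref{leak} is at most $4(1+|\xi_1|+p|\xi_0|)^{-2}$. By Lemma \ref{elem}, its integral is at most $C(1+|\xi_0|)^{-1}(1+|\xi_1|)^{-1}$. The set $\{p\ge\frac12\}$ is treated symmetrically. These two sets cover $\R$, since $p^2+q^2=1$. This proves Proposition \ref{decay}. \qed

\section{{\bf Geometric part}}\label{geom}

Here we deduce Theorem \ref{local} from Proposition \ref{atoms}, and then Theorems \ref{uniq} and \ref{npoint} from Theorem \ref{local}.

\subsection{The point masses do not move}
Let $M_{y_0,y_1}(\ell^*)\in\Z$ be the mass of $\partial_0\partial_1F_{y_0,y_1}$ at $\ell^*\in\Omega$. Put $\sigma_j=s_{y_j}-s_{y_j}(\ell^*)$. An integrable function on a square whose mixed derivative vanishes is a sum of two functions of one variable. So, almost everywhere near $\ell^*$,
\begin{equation}\label{form}
F_{y_0,y_1}=\tfrac14M_{y_0,y_1}(\ell^*)\sgn\sigma_0\,\sgn\sigma_1+u(\sigma_0)+v(\sigma_1)
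\end{equation}
with integrable $u$ and $v$.

\begin{lemma}\label{same}
If $y_0,y_1,y_2$ are distinct good heights, then $|M_{y_0,y_1}(\ell^*)|=|M_{y_0,y_2}(\ell^*)|$.
\end{lemma}

\begin{proof}
Take $\ell^*$ as the origin, so that $\sigma_0,\sigma_1,\sigma_2$ are pairwise independent linear forms. Write $M_{ij}=M_{y_i,y_j}(\ell^*)$ and
$$\Psi=M_{01}\sgn\sigma_0\,\sgn\sigma_1+M_{12}\sgn\sigma_1\,\sgn\sigma_2-M_{02}\sgn\sigma_0\,\sgn\sigma_2.$$
By \eqref{add} and \eqref{form}, almost everywhere near the origin we have
\begin{equation}\label{three}
\Psi=f_0(\sigma_0)+f_1(\sigma_1)+f_2(\sigma_2).
\end{equation}
Choose a small vector $e\ne0$ with $\sigma_0(e)=0$. Then $\sigma_1(e)$ and $\sigma_2(e)$ are non-zero. For $\zeta$ much smaller than $e$,
$$\Psi(\zeta+e)-\Psi(\zeta-e)=2c\,\sgn\sigma_0(\zeta),\qquad c=M_{01}\sgn\sigma_1(e)-M_{02}\sgn\sigma_2(e).$$
If we compute the left side from \eqref{three}, the term $f_0$ cancels. What remains is a function of $\sigma_1(\zeta)$ plus a function of $\sigma_2(\zeta)$, so its mixed derivative in the coordinates $(\sigma_1,\sigma_2)$ vanishes. But $\sigma_0=\alpha\sigma_1+\beta\sigma_2$ with $\alpha\beta\ne0$, and the mixed derivative of $\sgn\sigma_0$ is $2\alpha\beta\,\delta'(\sigma_0)\ne0$. Hence $c=0$.
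\end{proof}

Fix a good height and translate it to $0$. By Lemma \ref{same}, the set
$$Z=\{\ell^*\in\Omega:\ M_{0,y}(\ell^*)\ne0\}$$
is the same for all good $y\ne0$. It is locally finite in $\Omega$, so $\Omega'=\Omega\setminus Z$ is open.

\subsection{Locating the tangent lines}

\begin{lemma}\label{tangent}
The set of $z\in E_w$ with $T_z\in\Omega'$ has length zero.
\end{lemma}

\begin{proof}
We now use the coordinates $s=s_0$ and $t$ on lines. Put $\Phi(s,t,y)=F_{0,y}(s,t)$. Since $|\Phi|\le N_{|w|}$, this function is locally integrable on $\Omega'\times\R$. Let
$$V=\partial_t-y\,\partial_s.$$
In the coordinates $(s_0,s_y)$, the fields $V$ and $\partial_t$ are multiples of the two coordinate derivatives. Therefore
\begin{equation}\label{pde}
\partial_tV\Phi=0\quad\text{in }\Omega'\times\R.
\end{equation}
Put $\omega=\partial_y\Phi$. Differentiating \eqref{pde} in $y$ gives $\partial_tV\omega=\partial_t\partial_s\Phi$. We apply $V$, which commutes with $\partial_s$ and $\partial_t$, and use \eqref{pde} once more:
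\begin{equation}\label{pde2}
\partial_tV^2\omega=0.
\end{equation}

Let us compute $V^2\omega$. Along a fixed line, $\Phi$ jumps by $w(z)$ at the height of each point $z$. So by \eqref{area}, $\omega$ is the locally finite measure
$$\langle\omega,G\rangle=\int w(z)\int_\R G(x-ty,t,y)\,a_z(t)\,dt\,d\HH^1(z),\qquad z=(x,y).$$
We have $(V^2G)(x-ty,t,y)=\frac{d^2}{dt^2}\,[G(x-ty,t,y)]$. If $\tau_2(z)\ne0$, then $a_z''$ is a point mass of size $2|\tau_2(z)|$ at the slope of $T_z$. Otherwise $a_z''=0$. Hence
$$\langle V^2\omega,G\rangle=2\int_{\{T_z\in\Omega'\}}w(z)\,|\tau_2(z)|\,G(T_z,y(z))\,d\HH^1(z).$$
This integral converges absolutely, as the same computation with $|w|$ and $G\ge0$ shows. By the coarea formula it equals $2\int\langle\alpha_y,G(\cdot,y)\rangle\,dy$, where
$$\alpha_y=\sum_{z\in E_w,\ y(z)=y,\ T_z\in\Omega'}w(z)\,\delta_{T_z}$$
is a locally finite measure on $\Omega'$ for almost every $y$.

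Test \eqref{pde2} against products $G_1(s,t)G_2(y)$, with $G_1$ in a countable dense family. We find that $\partial_t\alpha_y=0$ for almost every $y$. Such a measure is locally invariant under translations in $t$, so it has no atoms. Different points at the same height have different tangent lines in $\Omega'$, so no terms cancel in the sum defining $\alpha_y$. The sum is therefore empty for almost every $y$. By the coarea formula, $\int_{\{T_z\in\Omega'\}}|\tau_2|\,d\HH^1=0$. Since $\tau_2\ne0$ on this set, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Lemma \ref{tangent} is assertion (1). For (2), fix $\ell^*\in Z$ and a good height $y_1>0$, and let $M=M_{0,y_1}(\ell^*)\ne0$.

For the weight $\mathbf 1_{\ell^*}$ the Crofton function is $1$ almost everywhere, every height is good, and
$$F_{0,y_1}=\tfrac12(1-\sgn\sigma_0\,\sgn\sigma_1).$$
Its point mass at $\ell^*$ is thus $-2$. Consequently the weight $w'=2w+M\mathbf 1_{\ell^*}$ satisfies the hypotheses of the theorem and has no point mass at $\ell^*$. The tangent line to $E_{w'}$ is $\ell^*$ at almost every point of $E_{w'}\cap\ell^*$. By Lemma \ref{tangent} applied to $w'$, this intersection has length zero. So $w=-M/2$ almost everywhere on $\ell^*$.
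\end{proof}

\subsection{The proofs of Theorems \ref{uniq} and \ref{npoint}}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $w$ be a Borel integer-valued function on $\R^d$ such that $E_w$ is $m$-rectifiable, $\int|w|\,d\HH^m<\infty$, and the sum of $w$ over almost every $(d-m)$-plane is zero. We must show that $w=0$ $\HH^m$-almost everywhere.

\emph{The case $m=1$, $d=2$.} By Crofton's formula $N_{|w|}$ is integrable, so Theorem \ref{local} applies with $\Omega$ the set of all lines. The mass is finite, so (2) forces $Z$ to be empty. By (1), $E_w$ has length zero.

\emph{The case $m=1$, $d\ge3$.} For a linear map $\pi:\R^d\to\R^2$, put $w_\pi(\zeta)=\sum_{\pi z=\zeta}w(z)$. By the area formula this is, up to a null set, a weight of finite mass. For almost every $\ell$, the number $N_{w_\pi}(\ell)$ is the sum of $w$ over $\pi^{-1}\ell$. If $\ell$ is fixed and misses the origin, then $\pi^{-1}\ell$ avoids any given null set of hyperplanes for almost every $\pi$. By Fubini's theorem and the planar case, $w_\pi=0$ almost everywhere for almost every $\pi$.

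Fix $z\in E_w$. The directions from $z$ to the other points of $E_w$ form a set of $\sigma$-finite length on the sphere. For almost every choice of the first row of $\pi$, only countably many of these directions are orthogonal to that row. For almost every choice of the second row, none of those is orthogonal to it. So for almost every $\pi$, almost every $z\in E_w$ is the only point of $E_w$ in its fibre, and also $\pi\tau(z)\ne0$. For such $\pi$ the area formula gives
$$0=\int|w_\pi|\,d\HH^1=\int|w|\,|\pi\tau|\,d\HH^1,$$
and hence $w=0$ almost everywhere.

\emph{The case $m\ge2$.} Let $Q$ run over the affine planes of dimension $d-m+1$. By the coarea formula \cite[3.2.22]{Fe}, $E_w\cap Q$ is $1$-rectifiable for almost every $Q$, and
$$\int\int_Q|w|\,d\HH^1\,dQ=c(d,m)\int|w|\,d\HH^m,\qquad c(d,m)>0.$$
For almost every $Q$, the sum of $w$ over almost every hyperplane of $Q$ is zero. By the previous cases, the left side vanishes.
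\end{proof}

\begin{proof}[Proof of Theorem \ref{npoint}]
Split $X$ into a rectifiable part $R$ and a purely unrectifiable part. The latter has $\sigma$-finite length, so almost every line misses it, by the Besicovitch projection theorem. Thus $N_R=n$ almost everywhere. In particular $N_R$ is locally integrable.

Apply Theorem \ref{local} to $w=\mathbf 1_R$, with $\Omega$ the set of all lines. It shows that $R$ coincides, up to length zero, with the union of a countable family $Z$ of lines. Almost every line meets this union in $\card Z$ points, so $\card Z=n$.

Since $n\ge1$, some line contains infinitely many points of $X$. So $X$ is not an $n$-point set. The last assertion follows because analytic sets are $\HH^1$-measurable.
\end{proof}

\section{{\bf Stability}}\label{stability}

Let $\D$ be the unit disc. For a weight $w$, a point $z$ and a direction $\theta\in S^1$, let $\chi_w(z,\theta)$ be the sum of $w$ over the ray $\{z+r\theta:r>0\}$. In this section all constants are absolute.

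\begin{prop}\label{rays}
Let $w$ be a weight vanishing outside $\D$, of mass at most $L$, where $L\ge1$. If $\int|N_w|\le\e$ with $0<\e\le\frac12$, then
$$|\{(z,\theta)\in2\D\times S^1:\ \chi_w(z,\theta)\ne0\}|\le CL\,\e^{1/9}.$$
\end{prop}

\begin{proof}
Put $\delta=C_0L\e^{1/9}$, with $C_0$ large, and $A=L/\delta$. We may assume that $\delta$ is smaller than a small absolute constant, since otherwise there is nothing to prove.

\emph{Step 1: one cut.} By the Hardy--Littlewood theorem, all $y_0\in[-2,2]$ outside a set of measure $C\delta$ satisfy
\begin{equation}\label{HL}
\int_{\{|y(z)-y_0|\le r\}}|w|\,d\HH^1\le Ar\quad\text{for all }r>0.
\end{equation}
Fix such a $y_0$. We use the coordinates $s=s_{y_0}$ and $t$, and write $h=y(z)-y_0\in[-3,3]$. Let $F^\pm(s,t)$ be the sum of $w$ over the points of the line with $\pm h>\e$. Let $F^0(s,t)$ be the sum of $|w|$ over the points with $|h|\le\e$.

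Take $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$, and put $g=\psi(t)(F^++F^-)$. By \eqref{area} and \eqref{HL},
\begin{equation}\label{small}
\|\psi F^0\|_1+\|g\|_1\le CA\e.
\end{equation}
Also by \eqref{area},
$$\widehat{\psi F^\pm}(\xi,\eta)=\int_{\{\pm h>\e\}}w(z)\,e^{-i\xi x}\,\widehat{\psi a_z}(\eta-h\xi)\,d\HH^1(z),$$
and $|\widehat{\psi a_z}(u)|\le C(1+|u|)^{-2}$, as in \eqref{Jz}.

\emph{Step 2: a smooth approximation to $F^+$.} Let $\kappa$ be the function from Lemma \ref{weak}. Define $R$ by
$$\widehat R=\widehat{\psi F^+}-\kappa(\eta/\xi)\,\widehat g=\big(1-\kappa(\eta/\xi)\big)\widehat{\psi F^+}-\kappa(\eta/\xi)\,\widehat{\psi F^-}.$$
If $\kappa(u)\ne1$ and $\e<h\le3$, then $u<h/2$ or $u>2h$. If $\kappa(u)\ne0$ and $h<0$, then $u$ and $h$ have opposite signs. In all these cases $|u-h|\ge(|u|+|h|)/3$. So by \eqref{HL} and Lemma \ref{elem},
$$|\widehat R(\xi,\eta)|\le C\int\frac{|w|\,d\HH^1}{(1+|\eta|+|h||\xi|)^2}\le\frac{CA}{(1+|\eta|)(1+|\eta|+|\xi|)}.$$
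It follows that $\iint|\widehat R|^2(1+|\eta|)^{3/2}\,d\xi\,d\eta\le CA^2$. By the Sobolev embedding, $R(s,\cdot)$ is H\"older continuous of order $\frac14$ for almost every $s$, with a constant $H(s)$ satisfying
$$\int H(s)^2\,ds\le CA^2.$$

Let $B$ be the set of $(s,t)$ with $|t|\le1$ at which $|F^+-R|>\frac14$ or $F^0\ne0$. By Lemma \ref{weak}, \eqref{small} and the integrality of $F^0$,
$$|B|\le CA\e\log^2(1/\e).$$

\emph{Step 3: integrality.} Put $\gamma=A\e\log^2(1/\e)/\delta$. For all $s$ outside a set of measure $C\delta$, we have $H(s)\le A\delta^{-1/2}$, and the section $B_s$ has measure at most $\gamma$. For these $s$, if $C_0$ is large,
$$2\gamma\,H(s)^4\le2L^5\delta^{-8}\e\log^2(1/\e)<\tfrac1{16},\qquad\gamma\le\delta.$$
So at two points of $[-1,1]\setminus B_s$ that are at most $2\gamma$ apart, the values of $F^+$ differ by less than $\frac14+\frac12+\frac14$. Being integers, they are equal. Any two points of $[-1,1]\setminus B_s$ are joined by a chain of such steps, since $|B_s|\le\gamma$. Hence $F^+(s,\cdot)$ is constant on $[-1,1]\setminus B_s$. On that set it is the count along the upward ray from $(s,y_0)$, because $F^0=0$ there.

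\emph{Step 4: turning the ray.} We have shown the following for all $z\in2\D$ outside a set of area $C\delta$. On the quarter circle centred at the upward direction, $\chi_w(z,\cdot)$ is constant apart from a set of measure $C\delta$.

Apply this to the eight rotations of $w$ by multiples of $\pi/4$. Consecutive arcs overlap in length $\pi/4$, so the eight constants agree. Thus, for $z$ outside a set of area $C\delta$, there is an integer $k(z)$ with $\chi_w(z,\theta)=k(z)$ for all $\theta$ outside a set of measure $C\delta$.

For almost every $(z,\theta)$ we have $\chi_w(z,\theta)+\chi_w(z,-\theta)=N_w(z+\R\theta)$. The right side is an integer, and its $L^1$ norm on $2\D\times S^1$ is at most $C\e$. So for $z$ outside a set of area $C\e$, it vanishes for at least half of the directions. This gives $2k(z)=0$ and proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
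Let $w_k=\mathbf 1_{E_k}-\mathbf 1_E$. The masses are bounded by Crofton's formula, so $\chi_{w_k}\to0$ in measure on $2\D\times S^1$ by Proposition \ref{rays}. Also
$$|\chi_{w_k}(z,\theta)|\le(N_{E_k}+N_E)(z+\R\theta),$$
and the right side converges in $L^1(2\D\times S^1)$. Hence $\chi_{w_k}\to0$ in $L^1$.

Let $f$ be a $C^1$ function with compact support in $2\D$. Integrating along the lines of direction $\theta$ and using the area formula, we get
$$\int w_k(z)f(z)\,|\theta\wedge\tau(z)|\,d\HH^1(z)=\int\chi_{w_k}(z,\theta)\,\theta\cdot\nabla f(z)\,dz.$$
Regard $\theta$ and $\tau$ as complex numbers, multiply by $\theta^{2j}$ with $j\in\Z$, and integrate over $S^1$. The Fourier coefficients of $|\sin|$ at even frequencies are all non-zero, so $\int w_kf\,\tau^{2j}\,d\HH^1\to0$. Linear combinations of the functions $f(z)\tau^{2j}$ approximate $G$ uniformly on $\overline\D\times S^1$, and the theorem follows.
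\end{proof}

\section{{\bf Two standard lemmas}}\label{lemmas}

\begin{lemma}\label{elem}
Let $\nu$ be a measure of total mass at most $A$, and let $p\ge0$ be a measurable function with $\nu\{p\le r\}\le Ar$ for all $r>0$. Then for $a>0$ and $b\ge0$,
$$\int\frac{d\nu}{(a+bp)^2}\le\frac{2A}{a(a+b)}.$$
\end{lemma}

\begin{proof}
The integral is at most $A/a^2$, which suffices when $b\le a$. When $b>a$, it equals
$$\int_0^\infty\frac{2b\,\nu\{p\le r\}}{(a+br)^3}\,dr\le A\int_0^\infty\frac{2br\,dr}{(a+br)^3}=\frac A{ab}.\qedhere$$
\end{proof}

\begin{lemma}\label{weak}
For $0<\e\le\frac12$ there is a function $\kappa\in C_c^\infty(0,\infty)$, with $0\le\kappa\le1$ and $\kappa=1$ on $[\e/2,6]$, that has the following property. If $g\in L^1(\R^2)$, $f\in L^1(\R^2)+L^2(\R^2)$ and $\widehat f(\xi,\eta)=\kappa(\eta/\xi)\,\widehat g(\xi,\eta)$, then
$$|\{|f|>\tfrac14\}|\le C\log^2(1/\e)\,\|g\|_1.$$
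\end{lemma}

\begin{proof}
Fix a non-negative $\beta\in C_c^\infty(0,\infty)$ with $\sum_{j\in\Z}\beta(2^ju)=1$ for $u>0$. Let $\kappa$ be the sum of those $J\le C\log(1/\e)$ terms whose supports meet $[\e/2,6]$.

The multiplier $\beta(\eta/\xi)$ is homogeneous of degree zero and smooth away from the origin. So it is of weak type $(1,1)$ by the Calder\'on--Zygmund theorem \cite{Ste}. The multipliers $\beta(2^j\eta/\xi)$ are obtained from it by linear changes of variable and have the same weak norm.

If a sum of $J$ terms exceeds $\frac14$ in modulus, then one of the terms exceeds $1/(4J)$. This gives the bound $CJ^2\|g\|_1$ when $g\in L^1\cap L^2$. In general, convolve $f$ and $g$ with an approximate identity and use Fatou's lemma.
\end{proof}

\section{{\bf Discussion}}\label{disc}

\subsection{Real multiplicities}
Integrality cannot be dropped from Theorem \ref{uniq}. For a disc $D$ with centre $z_0$ and radius $r$, let
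$$b_D(z)=\frac{\mathbf 1_D(z)}{\pi\sqrt{r^2-|z-z_0|^2}}.$$
The integral of $b_D$ over a line is $1$ if the line meets the interior of $D$, and $0$ otherwise. So this integral equals $\frac12N_{\partial D}$ almost everywhere, and $\|b_D\|_1=2r$.

Enumerate the discs $D_k$ with rational centres and rational radii $r_k<\frac12$. The functions $b_{D_k}/(2r_k)$ are translates of an approximate identity. Hence the operator $(c_k)\mapsto\sum c_kb_{D_k}/(2r_k)$ from $\ell^1$ to $L^1(\R^2)$ has an isometric adjoint, and is therefore onto. In particular $b_\D=\sum\lambda_kb_{D_k}$ with real $\lambda_k$ and $\sum|\lambda_k|r_k<\infty$. Integrating over lines, we obtain
$$N_{\partial\D}=\sum_k\lambda_kN_{\partial D_k}\quad\text{a.e.}$$
Move the negative terms to the left side. The result is two families of circles, with positive multiplicities and finite mass, that have no circle in common and have the same Crofton function.

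\subsection{Difficulties for general $n$-point sets}
Measurability is needed in Theorem \ref{npoint}: it is consistent with ZFC that a two-point set lies in a countable union of circles \cite{CKS}.

We use $\sigma$-finiteness only to discard the purely unrectifiable part. After that, each point of the set contributes to the count with the amplitude $a_z(t)$, whose derivative has bounded variation. This is the source of \eqref{Jz}. A purely unrectifiable set of non-$\sigma$-finite length can meet a set of lines of positive measure, and we have no substitute for \eqref{Jz} in that case. The existence of Borel $n$-point sets therefore remains open.

\end{document}
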